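\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cube}{\{0,1\}^n}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\E}{\mathbf{E}}

\title{A short lower bound for learning circuits with few negations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blais, Canonne, Oliveira, Servedio and Tan showed, using two rounds of hardness amplification, that learning $n$-variable circuits with $t$ negations to error $\eps$ under the uniform distribution takes $2^{\Omega(2^t\sqrt n/\eps)}$ membership queries. We give a short direct proof. A parity of random monotone DNFs is far from any fixed hypothesis on average, and the bounded differences inequality makes the exceptions so rare that a union bound over all outputs of the learner finishes the argument. The proof covers every $t$ and every $\eps$ bounded away from $1/2$, with the exponent capped at order $n$.
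\end{abstract}

\section{Introduction}

A function $f\colon\cube\to\{0,1\}$ is \emph{monotone} if turning an input bit from $0$ to $1$ never lowers its value. Bshouty and Tamon \cite{BT96} learned such functions to error $\eps$, under the uniform distribution, in time $n^{O(\sqrt n/\eps)}$. Blum, Burch and Langford \cite{BBL98} showed that $2^{\Omega(\sqrt n)}$ membership queries are needed for every constant $\eps<1/2$.

Throughout, $|x|$ is the Hamming weight of $x$, logarithms are in base $2$, and $\dist(f,h)$ is the fraction of $\cube$ on which $f$ and $h$ differ. A randomized algorithm \emph{learns a class to error $\eps$} if, for every target $f$ in the class, with probability at least $2/3$ it outputs some $h\colon\cube\to\{0,1\}$ with $\dist(f,h)\le\eps$. A \emph{membership query} returns $f(x)$ at a point $x$ chosen by the algorithm, possibly adaptively.

\subsection{Allowing negations: the known bounds and their proofs.}

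Let $\cC^n_t$ be the class of functions on $\cube$ computed by \textsf{AND}/\textsf{OR}/\textsf{NOT} circuits of any size, with constants allowed and at most $t$ \textsf{NOT} gates. Thus $\cC^n_0$ consists of the monotone functions. Blais, Canonne, Oliveira, Servedio and Tan \cite{BCOST15} extended the Bshouty--Tamon algorithm to $\cC^n_t$, with running time $n^{O(2^t\sqrt n/\eps)}$. Their main theorem says that this is nearly optimal.

\begin{theorem}[{\cite[Theorem 1.5]{BCOST15}}]\label{thm:old}
Fix $c>0$. If $t\le\frac1{28}\log n$ and $n^{-1/12}\le\eps\le\frac12-c$, then learning $\cC^n_t$ to error $\eps$ takes $2^{\Omega(2^t\sqrt n/\eps)}$ membership queries.
\end{theorem}

Their proof starts from a lower bound for very small error and applies the hardness amplification theorem of Feldman, Lee and Servedio \cite{FLS11} twice. The first application needs a refinement of the Mossel--O'Donnell noise sensitivity bound \cite{MO03}. The second needs a noise stability estimate for a truncated parity.

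Two later proofs are more direct and cover parts of the theorem. Kunsch \cite{Kun19} obtained $2^{\Omega(\sqrt n/\eps)}$ for $t=0$ and small $\eps$ by adapting the argument of \cite{BBL98}. That argument takes a random monotone DNF as the target and follows its conditional distribution as the queries are answered.

The closest work is that of Black \cite{Bla24}. He proved the bound $2^{\Omega(\min\{k\sqrt n/\eps,\,n\})}$ for testing and learning $k$-monotone functions from random examples, for $\eps$ below a small constant; here $k$ plays the role of $2^t$. He places one of Talagrand's random DNFs \cite{Tal96} on each of $k$ bands of Hamming weights. In each band he isolates the points that satisfy exactly one term, labels them by an independent random bit for each term, and completes the labelling monotonically. For small $\eps$ this construction can also be used against membership queries. It does not reach errors near $1/2$, because the isolated points make up at most about a $1/e$ fraction of a band.

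\subsection{Our results}

We prove the following form of Theorem~\ref{thm:old}.

\begin{theorem}\label{thm:main}
For every $c>0$ there is $\gamma>0$ such that the following holds for all sufficiently large $n$. For every integer $t\ge0$ and every $0<\eps\le\frac12-c$, learning $\cC^n_t$ to error $\eps$ takes at least
\[
2^{\gamma\min\{2^t\sqrt n/\eps,\ n\}}
\]
membership queries.
\end{theorem}

In the range of Theorem~\ref{thm:old} we have $2^t/\eps\le n^{5/42}\le\sqrt n$, so the minimum is attained by its first argument and that theorem follows in full. Some cap is necessary outside that range, since $2^n$ queries always suffice.

The ingredients of the hard distribution are known. Random DNFs come from \cite{Tal96,BBL98}, tuning them to be unbiased at a given weight is done in \cite{BBL98}, and using one DNF of width about $k\sqrt n/\eps$ per band is done in \cite{Bla24}. Counting the outputs of a learner is also standard \cite{KMT93}. What we add is the analysis. Each term of the DNFs affects so little of the cube that the distance from the target to a fixed hypothesis is sharply concentrated. It is therefore enough to compute the distribution of $f(x)$ at one point $x$ at a time. There is no need to amplify hardness, to condition on the answers to queries, or to isolate terms, and one argument handles all $t$ and $\eps$. The only outside results used are the inequalities of Chebyshev and McDiarmid.

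\section{Two facts about monotone functions}\label{sec:facts}

\subsection{Computing parities with few negations.}

The first fact is a case of Markov's theorem on inversion complexity \cite{Mar58}. We include the usual binary search proof. Write $[P]$ for the truth value of a statement $P$.

\begin{lemma}\label{lem:parity}
If $m_1,\dots,m_k$ are monotone and $k<2^{t+1}$, then $m_1\oplus\dots\oplus m_k\in\cC^n_t$.
\end{lemma}

\begin{proof}
Let $s=m_1+\dots+m_k$. Each bit $[s\ge a]$ is a monotone function of the input, so it needs no negations. We show by induction on $t$ that the parity of any integer $0\le s<2^{t+1}$ can be computed from these bits with $t$ negations. For $t=0$ the parity is $[s\ge1]$. For $t\ge1$, the number $s'=s\bmod 2^t$ has the same parity as $s$, and
\[
[s'\ge a]=[s\ge 2^t+a]\vee\bigl([s\ge a]\wedge\neg[s\ge2^t]\bigr)\qquad(1\le a<2^t).
\]
These formulas share a single negation. Apply the induction hypothesis to $s'$.
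\end{proof}

\subsection{A random DNF that is nearly unbiased on a band.}

A \emph{random term of width $w$} is the \textsf{AND} of a uniformly random set of $w$ distinct variables. Any such term is satisfied by exactly a $2^{-w}$ fraction of the cube.

\begin{lemma}\label{lem:dnf}
Let $0<c<1$, let $w\ge1$ be an integer with $(2/3)^w\le c$, and let $B\subseteq[\frac n3+w,\frac{2n}3]$ be an interval of length at most $\frac{cn}{3w}$. There is $N\le3^w$ such that the \textsf{OR} $m$ of $N$ independent random terms of width $w$ satisfies
\[
\Pr[m(x)=v]\ge\frac{1-c}2\qquad\text{whenever }|x|\in B\text{ and }v\in\{0,1\}.
\]
\end{lemma}

\begin{proof}
We may assume that $B$ contains an integer; let $b$ be the largest one. A point $x$ of weight $\ell\in B$ satisfies a random term with probability $p_\ell=\prod_{i=0}^{w-1}\frac{\ell-i}{n-i}$. Every factor lies in $[\frac13,\frac23]$, so $3^{-w}\le p_\ell\le c$. Moreover,
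\[
1\ \ge\ \frac{p_\ell}{p_b}\ =\ \prod_{i=0}^{w-1}\Bigl(1-\frac{b-\ell}{b-i}\Bigr)\ \ge\ 1-\frac{w(b-\ell)}{n/3}\ \ge\ 1-c.
\]
Let $N$ be the least positive integer with $(1-p_b)^N\le\frac12$. Then $N\le3^w$, because $(1-3^{-w})^{3^w}\le1/e$. By the minimality of $N$,
\[
\Pr[m(x)=0]=(1-p_\ell)^N\ge(1-p_b)^N\ge\frac{1-p_b}2\ge\frac{1-c}2.
\]
The map $p\mapsto1-(1-p)^N$ is concave on $[0,1]$ and vanishes at $0$, so
\[
\Pr[m(x)=1]=1-(1-p_\ell)^N\ge\frac{p_\ell}{p_b}\bigl(1-(1-p_b)^N\bigr)\ge\frac{1-c}2.\qedhere
\]
\end{proof}

\section{The lower bound for learning}\label{sec:lower}

Theorem~\ref{thm:main} will follow from a statement that does not mention learning algorithms.

\begin{theorem}\label{thm:far}
Fix $0<c\le\frac14$ and let $n$ be sufficiently large in terms of $c$. Let $1\le k\le K\le\sqrt n$ be integers, and put $w=\lfloor c^2K\sqrt n/6\rfloor$. There is a distribution over parities $f$ of $k$ monotone functions such that, for every fixed $h\colon\cube\to\{0,1\}$,
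\[
\Pr_f\Bigl[\dist(f,h)\le\Bigl(\frac12-c\Bigr)\frac kK\Bigr]\le\exp\bigl(-2^{w/3}\bigr).
\]
\end{theorem}

\subsection{Proofs.}

\paragraph{Outline.}
We cut the middle of the cube into $K$ bands and put a random DNF on each of the $k$ heaviest. Their parity is nearly unbiased at every point of those bands, so a fixed $h$ is wrong on about half of these points in expectation. There are at most $k3^w$ terms, and each covers a $2^{-w}$ fraction of the cube. The concentration comes from the resulting sum of squares, at most $k(3/4)^w$, being exponentially small.

\paragraph{The concentration inequality.}
We use the following standard form of the method of bounded differences.

\begin{fact}[McDiarmid \cite{McD89}]\label{fact:mcd}
Let $F$ be a real function of $M$ independent random variables, and suppose that changing any one variable changes $F$ by at most $d$. Then $\Pr[F\le\E F-u]\le\exp\bigl(-2u^2/(Md^2)\bigr)$ for all $u>0$.
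\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:far}]
For uniform $x$, Chebyshev's inequality shows that $|x|$ lies in
\[
W=\Bigl[\frac n2-\frac{\sqrt n}c,\ \frac n2+\frac{\sqrt n}c\Bigr]
\]
with probability at least $1-c^2/4$. Partition $W$ into $K$ intervals of equal length, and let $B_1,\dots,B_k$ be the $k$ that are most likely to contain $|x|$. Then
\begin{equation}\label{eq:mass}
\Pr_x\bigl[\,|x|\in B_1\cup\dots\cup B_k\,\bigr]\ge\Bigl(1-\frac{c^2}4\Bigr)\frac kK.
\end{equation}
Each $B_j$ has length $\frac{2\sqrt n}{cK}\le\frac{cn}{3w}$. Also $\lfloor c^2\sqrt n/6\rfloor\le w\le n/96$, so for large $n$ we have $(2/3)^w\le c$ and $W\subseteq[\frac n3+w,\frac{2n}3]$. Hence Lemma~\ref{lem:dnf} gives a random monotone DNF $m_j$ for each $B_j$. Draw these independently and set
\[
f=m_1\oplus\dots\oplus m_k.
\]

Fix $h$, and consider a point $x$ with $|x|\in B_j$. Once all the DNFs other than $m_j$ are fixed, one of the two values of $m_j(x)$ makes $f(x)\ne h(x)$. So $\Pr_f[f(x)\ne h(x)]\ge(1-c)/2$, and by \eqref{eq:mass},
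\[
\E_f\dist(f,h)\ge\frac{1-c}2\Bigl(1-\frac{c^2}4\Bigr)\frac kK\ge\Bigl(\frac12-\frac{3c}4\Bigr)\frac kK.
\]

Now $\dist(f,h)$ is a function of at most $k3^w$ independent terms. Replacing one term by another can change $f$ only at points that satisfy one of the two, so it changes $\dist(f,h)$ by at most $2\cdot2^{-w}$. Fact~\ref{fact:mcd} with $u=\frac{ck}{4K}$ gives
\[
\Pr_f\Bigl[\dist(f,h)\le\Bigl(\frac12-c\Bigr)\frac kK\Bigr]\le\exp\Bigl(-\frac{c^2k}{32K^2}\Bigl(\frac43\Bigr)^{w}\Bigr).
\]
For large $n$ the right side is at most $\exp(-2^{w/3})$, since $k/K^2\ge1/n$, $\frac43>2^{1/3}$ and $w\ge\lfloor c^2\sqrt n/6\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decreasing $c$ only widens the range of $\eps$, so assume $c\le\frac14$. Put
\[
k=\min\bigl\{2^t,\ \lfloor\sqrt n\rfloor\bigr\},\qquad
K=\min\bigl\{\lfloor(\tfrac12-c)k/\eps\rfloor,\ \lfloor\sqrt n\rfloor\bigr\}.
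\]
Then $1\le k\le K\le\sqrt n$ and $\eps\le(\frac12-c)k/K$. Take $w$ and the random function $f$ from Theorem~\ref{thm:far}. By Lemma~\ref{lem:parity}, $f$ always lies in $\cC^n_t$.

Suppose that a learner makes at most $q\le2^{w/3}$ queries. Once its random coins are fixed, its output is determined by the answers, so it is one of at most $2^q$ hypotheses. This list does not depend on $f$. By a union bound, the probability that some hypothesis on the list is within distance $\eps$ of $f$ is at most
\[
2^q\exp\bigl(-2^{w/3}\bigr)\le(2/e)^{2^{w/3}}=o(1).
\]
Averaging over the coins, we see that on some target in $\cC^n_t$ the learner succeeds with probability less than $2/3$. So more than $2^{w/3}$ queries are needed.

Finally, either $K=\lfloor\sqrt n\rfloor$, or else $k=2^t$ and $K=\lfloor(\frac12-c)2^t/\eps\rfloor\ge2^t/(8\eps)$. In both cases $K\ge\frac18\min\{2^t/\eps,\sqrt n\}$. Hence $w/3\ge\frac{c^2}{150}\min\{2^t\sqrt n/\eps,\,n\}$ for large $n$.
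\end{proof}

\begin{remark}[Other kinds of queries]
The proof uses only that each answer is a single bit. The bound therefore holds for learners that ask arbitrary yes/no questions about the target, as in \cite{KMT93}. It also holds for learners that receive uniform random examples, since the example points can be counted among the coins.
\end{remark}

\begin{remark}[Tightness]
The exponent in Theorem~\ref{thm:main} is optimal up to a factor $O(\log n)$, by the upper bound of \cite{BCOST15}. We recall their argument, which is not used above. For $f\in\cC^n_t$, let $s(x)$ be the largest number of times $f$ changes value along an increasing chain from $0^n$ to $x$. Then $s$ is nondecreasing, $f(x)\equiv f(0^n)+s(x)\pmod 2$, and $s<2^{t+1}$ by Markov's theorem \cite{Mar58}. So $f$ or its negation is the parity of the monotone functions $[s\ge a]$, $1\le a<2^{t+1}$. Each of these has total influence at most $\sqrt n$, so $f$ has total influence at most $2^{t+1}\sqrt n$. The Fourier weight of $(-1)^f$ above degree $2^{t+2}\sqrt n/\eps$ is then at most $\eps/2$, and the low-degree algorithm \cite{LMN93} learns $f$ to error $\eps$ in time $n^{O(2^t\sqrt n/\eps)}$.
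\end{remark}

\begin{thebibliography}{BCO$^+$15}

\bibitem[BBL98]{BBL98}
A.~Blum, C.~Burch, and J.~Langford.
On learning monotone Boolean functions.
In \emph{FOCS}, pages 408--415, 1998.

\bibitem[BCO$^+$15]{BCOST15}
E.~Blais, C.~L. Canonne, I.~C. Oliveira, R.~A. Servedio, and L.-Y. Tan.
Learning circuits with few negations.
In \emph{RANDOM}, 2015. Theorem numbers refer to arXiv:1410.8420 (October 2014).

\bibitem[Bla24]{Bla24}
H.~Black.
Nearly optimal bounds for sample-based testing and learning of $k$-monotone functions.
In \emph{RANDOM}, 2024. arXiv:2310.12375.

\bibitem[BT96]{BT96}
N.~H. Bshouty and C.~Tamon.
On the Fourier spectrum of monotone functions.
\emph{Journal of the ACM}, 43(4):747--770, 1996.

\bibitem[FLS11]{FLS11}
V.~Feldman, H.~K. Lee, and R.~A. Servedio.
Lower bounds and hardness amplification for learning shallow monotone formulas.
In \emph{COLT}, 2011.

\bibitem[KMT93]{KMT93}
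S.~R. Kulkarni, S.~K. Mitter, and J.~N. Tsitsiklis.
Active learning using arbitrary binary valued queries.
\emph{Machine Learning}, 11:23--35, 1993.

\bibitem[Kun19]{Kun19}
R.~J. Kunsch.
The difficulty of Monte Carlo approximation of multivariate monotone functions.
\emph{Journal of Approximation Theory}, 241, 2019. arXiv:1803.00099.

\bibitem[LMN93]{LMN93}
N.~Linial, Y.~Mansour, and N.~Nisan.
Constant depth circuits, Fourier transform, and learnability.
\emph{Journal of the ACM}, 40(3):607--620, 1993.

\bibitem[Mar58]{Mar58}
A.~A. Markov.
On the inversion complexity of a system of functions.
\emph{Journal of the ACM}, 5(4):331--334, 1958.

\bibitem[McD89]{McD89}
C.~McDiarmid.
On the method of bounded differences.
In \emph{Surveys in Combinatorics, 1989}, pages 148--188. Cambridge University Press, 1989.

\bibitem[MO03]{MO03}
E.~Mossel and R.~O'Donnell.
On the noise sensitivity of monotone functions.
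\emph{Random Structures \& Algorithms}, 23(3):333--350, 2003.

\bibitem[Tal96]{Tal96}
M.~Talagrand.
How much are increasing sets positively correlated?
\emph{Combinatorica}, 16(2):243--258, 1996.

\end{thebibliography}

\end{document}
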